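# A short proof of Naert's theorems on twisted, mixed and exotic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naert's theorems realize the Suzuki–Ree groups and Tits' mixed groups as rational points of twisted and mixed group schemes, and the exotic pseudo-reductive groups as Weil restrictions of mixed group schemes. We prove all three from three elementary lemmas on rings. The categorical machinery behind the third theorem is replaced by comparing coefficients in a basis. Our proof also avoids an incorrect formula in the original argument, and covers exotic groups whose defining isogeny is not given over the smaller field.

## 1. The theorem

All rings are commutative $\mathbb F_p$-algebras, possibly zero, and all schemes are over $\mathbb F_p$. We write $F$ for the absolute Frobenius, and $A^p=\{a^p:a\in A\}$.

### Twisted and mixed schemes

The following notions are due to Naert [N]. A *twisted scheme* is a scheme with an endomorphism whose square is $F$. A *mixed scheme* is a pair $X=(X_1,X_2)$ with morphisms $X_1\rightleftarrows X_2$, the *mixers*, whose two composites are $F$. We write $c_2X=X_2$. Morphisms must commute with the given maps. Since $F$ commutes with every morphism, fibre products are computed on the underlying schemes. A *twisted* or *mixed group scheme* over a base is a group object over that base.

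Dually, a *mixed ring* is a pair $A=(A_1,A_2)$ with ring maps
$$\iota:A_1\to A_2,\qquad \rho:A_2\to A_1$$
whose two composites are the $p$-th power maps. Tensor products are computed componentwise. For any mixed scheme $Z$ we have $\operatorname{Hom}(Z,\operatorname{Spec}A)=\operatorname{Hom}(A,\mathcal O(Z))$.

Call $A$ a *sandwich* if $\iota$ is injective. A sandwich is simply an inclusion of rings $(A_1\subset A_2)$ with $A_2^p\subset A_1$; necessarily $\rho(a)=a^p$. A *mixed field* is a sandwich of fields. An ordinary ring $R$ gives the sandwich $\underline R=(R\subset R)$.

Let $k$ be a field, $M$ a mixed $\underline k$-algebra and $X$ a mixed $M$-scheme. The *Weil restriction* $\mathrm R_{M/k}X$, if it exists, is the mixed $\underline k$-scheme representing
$$Z\longmapsto \operatorname{Hom}_M(Z\times_{\underline k}M,\,X)$$
on all mixed $\underline k$-schemes. If $X$ is a group, so is $\mathrm R_{M/k}X$.

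### Suzuki–Ree groups and mixed groups

Let $G$ be the split adjoint $\mathbb F_p$-group of type $\mathsf B_n$, $\mathsf C_n$ ($n\ge2$) or $\mathsf F_4$ with $p=2$, or of type $\mathsf G_2$ with $p=3$. Let $T$ be a split maximal torus, with root groups $x_a:\mathbb G_a\xrightarrow{\sim}U_a$. Let $\bar G\supset\bar T$ be the split adjoint group of dual type. Put $q_a=1$ for long roots and $q_a=p$ for short roots.

We take as given, as does [N], Chevalley's special isogeny $\pi:G\to\bar G$ over $\mathbb F_p$ (see [St, §§10–11], [SGA3, XXIII], [CGP, §7.1]). It maps $T$ onto $\bar T$. There is a bijection $a\mapsto\bar a$ of roots, preserving positivity, such that
$$\pi(x_a(c))=x_{\bar a}(\pm c^{q_a}),\qquad \bar a(\pi(t))=a(t)^{q_a}\quad(t\in T).\tag{1}$$
The Frobenius of $G$ factors through $\pi$. In types $\mathsf B_2,\mathsf F_4,\mathsf G_2$ one identifies $\bar G$ with $G$ so that $\pi^2=F$.

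In these three types, let $k$ be a field with an endomorphism $\sigma$ such that $\sigma^2(c)=c^p$. For perfect $k$, the *Suzuki–Ree group* ${}^2G(k,\sigma)$ is the fixed group of $\sigma^{-1}\pi$ on $G(k)$. As in [N], we mean the full fixed group. For arbitrary $k$, Tits [T1] defines it by the equation $\pi(g)=\sigma(g)$.

In all the types, let $(k\subset\ell)$ be a mixed field. Tits' *mixed group* $G(k,\ell)$ [T2, 10.3.2] is the subgroup of $G(\ell)$ generated by

- the $x_a(c)$, with $c\in k$ for long $a$ and $c\in\ell$ for short $a$;
- the $t\in T(\ell)$ with $a(t)\in k$ for all long $a$.

### Exotic groups

Let $L/K$ be a nontrivial finite field extension with $L^p\subset K$. Now let $G$ be an absolutely simple, simply connected $L$-group of one of the above types, not necessarily split. Let $\pi:G\to\bar G$ be its very special isogeny [CGP, §7.1]. The group $\bar G$ is simply connected, and the relative Frobenius of $G$ factors through $\pi$.

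A *Levi subgroup* of $\mathrm R_{L/K}\bar G$ is a $K$-subgroup $H$ for which the canonical map $H_L\to\bar G$ is an isomorphism. Given such an $H$, put $f=\mathrm R_{L/K}(\pi)$ and $\mathscr G=f^{-1}(H)$. Thus, for $K$-algebras $R$,
$$\mathscr G(R)=\{g\in G(R\otimes_KL):\pi(g)\in H(R)\}.\tag{2}$$
The group $\mathscr G$ is *basic exotic* if, over a separable closure $K_s$, it contains a Levi subgroup of $(\mathrm R_{L/K}G)_{K_s}$ [CGP, 7.2.6].

An *exotic* $k$-group is a nonempty finite product $\prod_i\mathrm R_{K_i/k}\mathscr G_i$, where each $K_i/k$ is a finite field extension and $\mathscr G_i$ is basic exotic over $K_i$ [CGP, 8.2.2].

**Theorem** (Naert [N, Theorems 4.4, 4.6, 4.8]).

**(A)** *In types $\mathsf B_2,\mathsf F_4,\mathsf G_2$, the pair $(G,\pi)$ over $\mathbb F_p$ is a twisted group scheme whose group of $(k,\sigma)$-points is ${}^2G(k,\sigma)$.*

**(B)** *For every mixed field $m=(k\subset\ell)$, of finite or infinite degree, $G(k,\ell)$ is the group of $m$-points of a mixed group scheme over $m$ with components $\bar G_k$ and $G_\ell$.*

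**(C)** *Let $\mathscr E$ be an exotic $k$-group. There are a finite product $M$ of mixed fields, finite over $k$, and a mixed group scheme $\mathbf G$ over $M$ with semisimple simply connected components, such that $\mathrm R_{M/k}\mathbf G$ exists and*
$$\mathscr E\cong c_2\,\mathrm R_{M/k}\mathbf G\quad\text{as $k$-groups.}$$

### Previous work and what is new

The three statements are from [N]. De Medts and Naert [DN] return to (A) and (B). I know that paper only from its abstract, so the comparisons below are with [N]. Smolensky [Sm] realizes the special isogenies by explicit representations and uses them to define twisted and mixed groups over rings; he does not treat (C). I know of no argument for (C) other than Naert's.

The new contributions are these.

1. **An elementary proof of (C).** This is the main simplification. The argument in [N, §§2.5–2.7] uses relative Frobenius factorizations, semilinear slice categories, a Beck–Chevalley theorem for exact squares, and a five-step diagram chase. We use none of these. Lemma 3 constructs the Weil restriction of every affine mixed scheme directly.
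2. **A shorter proof of (B).** We compute only in the big cell. We do not need to follow Weyl group elements and their inversion sets through $\pi$, nor the divisibility lemma on long roots used in [N].
3. **Two repairs to (C).** The proof in [N] starts from an isogeny defined over $K$, whereas the definition of a basic exotic group provides one only over $K_s$. We treat the general case. That proof also uses a formula for $\mathrm R_{M/k}$ whose first component is incorrect; see §5.

Part (A) is immediate from the definitions, here as in [N], and I claim no improvement for it.

Several ingredients have antecedents. Sandwiches, and the free object used in Lemma 3, occur among the examples in [N, §3.4]. Lemma 1 is the ring form of [N, Proposition 3.7]. Reading off $c_2\mathrm R_{M/k}$ from its points is suggested in [N, Remark 3.8]. Expanding equations in a basis is Weil's classical method [BLR, §7.6]. Mohamed [Mo] gives a version of Weil restriction for difference algebras under an invertibility hypothesis, which we do not impose. No result of [N] is assumed below.

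## 2. Sandwiches

**Lemma 1.** *Let $A$ and $B$ be mixed algebras over a mixed ring $M$, with $B$ a sandwich. Then $h\mapsto h_2$ identifies $\operatorname{Hom}_M(A,B)$ with the set of $M_2$-algebra maps $u:A_2\to B_2$ such that $u(\iota A_1)\subset B_1$.*

*Proof.* Given $h_2=u$, compatibility with $\iota$ says exactly that $u\iota$ lands in $B_1$ and equals $h_1$. This $h_1$ is an $M_1$-algebra map. Compatibility with $\rho$ is then automatic:
$$h_1(\rho a)=u(a^p)=u(a)^p=\rho(u(a)).\qquad\square$$

**Lemma 2.** *Let $M=(K\subset L)$ be a finite product of mixed fields. Let $H$ be a smooth affine $K$-group, $G$ a smooth affine $L$-group, and $\pi:G\to H_L$ an isogeny. Use $\pi$ to regard $K[H]\subset L[H]\subset L[G]$, and suppose that*
$$L[G]^p\subset K[H].\tag{$*$}$$
*Then $\mathbf G=\operatorname{Spec}(K[H]\subset L[G])$ is a mixed group scheme over $M$. For every sandwich $B$ over $M$,*
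$$\mathbf G(B)=\{g\in G(B_2):\pi(g)\in H(B_1)\}.\tag{3}$$

*Proof.* By $(*)$, $A=(K[H]\subset L[G])$ is a sandwich. All modules over $K$ and $L$ are flat, so
$$K[H]\otimes_KK[H]\subset L[H]\otimes_LL[H]\subset L[G]\otimes_LL[G].$$
Hence $A\otimes_MA$ is also a sandwich. Since $\pi$ is a homomorphism, the comultiplication, counit and antipode of $L[G]$ restrict to those of $K[H]$. By Lemma 1 they are morphisms of mixed $M$-algebras. The group axioms hold because they hold in each component. Formula (3) is Lemma 1 again. $\square$

## 3. Weil restriction

**Lemma 3.** *Let $M$ be a mixed $\underline k$-algebra with $M_1$ and $M_2$ finite-dimensional over the field $k$, and let $X=\operatorname{Spec}A$ be an affine mixed $M$-scheme. Then $\mathrm R_{M/k}X$ exists and is affine. Moreover,*
$$(c_2\mathrm R_{M/k}X)(R)=X(\underline R\otimes_{\underline k}M),\tag{4}$$
*naturally in $X$ and in the $k$-algebra $R$.*

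*Proof.* A morphism $A\to D$ of mixed $M$-algebras is a family of elements $x_a\in D_1$ ($a\in A_1$) and $y_b\in D_2$ ($b\in A_2$), subject to equations saying that sums, products, constants and mixers are preserved. Each equation has the form
$$P(x,\rho y)=0\qquad\text{or}\qquad Q(y,\iota x)=0,\tag{5}$$
where $P$ is a polynomial over $M_1$ and $Q$ a polynomial over $M_2$.

Take $D=C\otimes_{\underline k}M$, where $C$ is any mixed $\underline k$-algebra. Choose $k$-bases $(e_i)$ of $M_1$ and $(f_j)$ of $M_2$, and write
$$x_a=\sum_i x_{ai}\otimes e_i,\qquad y_b=\sum_j y_{bj}\otimes f_j.$$
Then $\iota x_a=\sum\iota x_{ai}\otimes\iota e_i$ and $\rho y_b=\sum\rho y_{bj}\otimes\rho f_j$. Substitute in (5) and compare coefficients. We get an equivalent system of the same form in the unknowns $x_{ai}\in C_1$ and $y_{bj}\in C_2$. Its coefficients lie in $k$ and do not depend on $C$. From now on $x,y,P,Q$ refer to this new system.

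This system has a universal solution. Take the polynomial rings $k[x,y']$ and $k[y,x']$, with a primed copy of each unknown, and extend the mixers of $\underline k$ by
$$\iota x=x',\qquad \rho x'=x^p,\qquad \rho y=y',\qquad \iota y'=y^p.$$
Both composites are the $p$-th power map, as one sees on generators. A morphism from this mixed $\underline k$-algebra to $C$ is an arbitrary choice of values for the $x$ in $C_1$ and the $y$ in $C_2$. Put
$$W_1=k[x,y']/(P,\rho Q),\qquad W_2=k[y,x']/(Q,\iota P),$$
where $P=P(x,y')$ and $Q=Q(y,x')$ run through the system. The mixers pass to these quotients because $\iota\rho Q=Q^p$ and $\rho\iota P=P^p$. Thus $W=(W_1,W_2)$ satisfies
$$\operatorname{Hom}_{\underline k}(W,C)=\operatorname{Hom}_M(A,\,C\otimes_{\underline k}M)\tag{6}$$
naturally in $C$.

For any mixed $\underline k$-scheme $Z$, finite-dimensionality gives $\mathcal O(Z\times_{\underline k}M)=\mathcal O(Z)\otimes_{\underline k}M$. So (6) with $C=\mathcal O(Z)$ says that $\operatorname{Spec}W=\mathrm R_{M/k}X$. For $C=\underline R$, Lemma 1 identifies the left side of (6) with $\operatorname{Hom}_k(W_2,R)$, which gives (4). $\square$

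## 4. Proof of the theorem

### Proof of (A)

Since $\pi$ is a homomorphism with $\pi^2=F$, the pair $(G,\pi)$ is a twisted group scheme. A $(k,\sigma)$-point is a morphism $g:\operatorname{Spec}k\to G$ with $\pi\circ g=g\circ\operatorname{Spec}\sigma$, that is, $\pi(g)=\sigma(g)$. For perfect $k$ this says that $\sigma^{-1}\pi$ fixes $g$. $\square$

### Proof of (B)

We use two textbook facts about split semisimple groups ([Bo, §§14, 21], [SGA3, XXII]).

- For any orderings of the negative and of the positive roots, multiplication
$$\prod_{a<0}U_a\times T\times\prod_{a>0}U_a\longrightarrow G$$
is an isomorphism onto an open subscheme $\Omega$, the big cell.
- The translates $n_w\Omega(\ell)$ cover $G(\ell)$, where the Weyl group representatives $n_w$ are products of elements $x_a(\pm1)$. Indeed, $n_w\Omega$ contains the Bruhat cell of $w$.

The Frobenius of $G$ factors through $\pi$, so $\mathbb F_p[G]^p\subset\mathbb F_p[\bar G]$. Together with $\ell^p\subset k$ this gives $\ell[G]^p\subset k[\bar G]$. Lemma 2 therefore yields a mixed group scheme over $m$ with components $\bar G_k$ and $G_\ell$. Its group of $m$-points is
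$$\Gamma=\{g\in G(\ell):\pi(g)\in\bar G(k)\}.$$

By (1), $x_a(c)\in\Gamma$ if and only if $c^{q_a}\in k$. Since $\bar G$ is adjoint, its roots generate the character group of $\bar T$. So $t\in T(\ell)$ lies in $\Gamma$ if and only if $a(t)^{q_a}\in k$ for all $a$. For short $a$, both conditions are automatic. Hence *Tits' generators are exactly the elements of $\Gamma$ that lie in $T$ or in a root group*. In particular $G(k,\ell)\subset\Gamma$.

Conversely, let $g\in\Gamma$. All the $n_w$ lie in $G(k,\ell)$, so we may assume $g\in\Omega(\ell)$. Order the roots of $\bar G$ by transport along $a\mapsto\bar a$. By (1), $\pi$ carries the big cell factorization of $g$, factor by factor, to a big cell factorization of $\pi(g)$. The big cell of $\bar G$ is open and $\pi(g)$ is $k$-rational, so $\pi(g)$ is a $k$-point of that cell. Its factors are therefore $k$-rational. Thus every factor of $g$ lies in $\Gamma$, and so is one of Tits' generators. Hence $\Gamma=G(k,\ell)$. $\square$

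### Proof of (C)

First let $\mathscr G$ be basic exotic, with data $L/K$, $G$, $H$ and $\pi:G\to\bar G=H_L$. We verify $(*)$.

The map $f:\mathscr G\to H$ is surjective. Indeed, $\mathscr G_{K_s}$ contains a Levi subgroup $\Lambda$ of $(\mathrm R_{L/K}G)_{K_s}$, and $f:\Lambda\to H_{K_s}$ becomes the isogeny $\pi$ after extending scalars to the field $K_s\otimes_KL$.

Let $b\in L[G]$. Since the relative Frobenius factors through $\pi$, we have $b^p\in K[H]\otimes_KL$. Choose a $K$-basis $e_0=1,e_1,\dots,e_r$ of $L$ and write
$$b^p=\sum_j a_j\otimes e_j,\qquad a_j\in K[H].$$
Let $E$ be an algebraic closure of $K$, and let $h\in H(E)$. By surjectivity, $h=\pi(g)$ for some $g\in G(E\otimes_KL)$. Evaluating at $g$ gives
$$\sum_j a_j(h)\otimes e_j=b(g)^p\in(E\otimes_KL)^p\subset E\otimes1.$$
So $a_j(h)=0$ for all $j\ne0$ and all $h\in H(E)$. As $H$ is smooth, $a_j=0$ for $j\neq0$. Thus $b^p\in K[H]$, which is $(*)$.

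Now let $\mathscr E=\prod_i\mathrm R_{K_i/k}\mathscr G_i$, where $\mathscr G_i$ has data $L_i/K_i$, $G_i$, $H_i$, $\pi_i$. Put $K=\prod K_i$, $L=\prod L_i$ and $M=(K\subset L)$. Let $G$, $H$ and $\pi$ have fibres $G_i$, $H_i$ and $\pi_i$. Condition $(*)$ holds in each factor, so Lemma 2 gives a mixed group scheme $\mathbf G$ over $M$ with components $H$ and $G$.

By Lemma 3, $\mathrm R_{M/k}\mathbf G$ exists. For every $k$-algebra $R$, formulas (4), (3) and (2), in this order, give
$$
\begin{aligned}
(c_2\mathrm R_{M/k}\mathbf G)(R)
&=\mathbf G(R\otimes_kK\subset R\otimes_kL)\\
&=\{g\in G(R\otimes_kL):\pi(g)\in H(R\otimes_kK)\}\\
&=\prod_i\mathscr G_i(R\otimes_kK_i)=\mathscr E(R).
\end{aligned}
$$
These identifications are group isomorphisms, natural in $R$. Hence $\mathscr E\cong c_2\mathrm R_{M/k}\mathbf G$. $\square$

## 5. The earlier formula for the Weil restriction

This section is not used in the proof. For a mixed field $m=(k\subset\ell)$ of finite degree $d$ and an affine mixed $m$-scheme $X$, the proposition in [N, §2.7, Proposition 2.29] asserts that $\mathrm R_{m/k}X$ has components
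$$X_1\qquad\text{and}\qquad X_1\times_{\mathrm R_{\ell/k}(X_{1,\ell})}\mathrm R_{\ell/k}(X_2).$$
The second is correct, by (4) and Lemma 1. The first is not.

Take $d>1$ and $X=\operatorname{Spec}(k[y^p]\subset\ell[y])$. The first displayed scheme is $\mathbb A^1_k$. The second has $R$-points
$$\{y\in R\otimes_k\ell:y^p\in R\}=R\otimes_k\ell,$$
so it is $\mathbb A^d_k$. But the components of a mixed scheme are homeomorphic, because $F$ is the identity on the underlying space. So no mixed scheme has these two components.

In this example $X(D)=D_2$, and therefore $X(C\otimes_{\underline k}m)\cong C_2^{\,d}$. The true restriction is
$$\operatorname{Spec}\big(k[y_1^p,\dots,y_d^p]\subset k[y_1,\dots,y_d]\big).$$
Statement (C) needs only the existence of the restriction and its second component, and Lemma 3 supplies both.
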